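\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On Coverings of Pairs by $q^2+q+2$ and $q^2+q+3$ Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $(v,k)$-covering is a family of subsets of a $v$-set, called blocks, each of size at most $k$, such that every two points lie in a common block. Let $\rho(b)$ be the largest ratio $v/k$ of a covering with $b$ blocks. Equivalently, $\rho(b)$ is the largest fractional matching number of an intersecting hypergraph on $b$ vertices. Projective planes determine $\rho(q^2+q+1)$, and F\"uredi conjectured in 1990 that $\rho(q^2+q+2)\le q+2/(2q+1)$. We prove this conjecture for every $q\ge2$, and show that equality holds if and only if there is a projective plane of order $q$. In particular $\rho(14)=23/7$. We also prove that $\rho(q^2+q+3)\le q+3/(2q+2)$ for all sufficiently large $q$, with equality whenever a plane of order $q$ exists.
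\end{abstract}

\section{Introduction}\label{intro}

A \emph{$(v,k)$-covering} consists of $v$ points and a family of sets of at most $k$ points, called \emph{blocks}, such that every two points, distinct or not, lie in a common block. Repeated blocks are allowed. The smallest number of blocks in a $(v,k)$-covering is denoted by $C(v,k)$. When the number of blocks is fixed, the natural parameter is
\[
\rho(b)=\max\{v/k : C(v,k)\le b\}.
\]
Interchanging points and blocks shows that $\rho(b)$ is also the largest fractional matching number of an intersecting hypergraph on $b$ vertices.

Coverings are surveyed in \cite{GS,MM}, and fractional matchings in \cite{Fur88}. The function $\rho$ appears in work of Pach and Sur\'anyi \cite{PS} on graphs of diameter two. Its reciprocal is the data limit $L(b)$ for all-to-all comparison on $b$ machines, studied by Hall, Horsley and Stinson \cite{HHS}. General bounds related to Fisher's inequality can be found in \cite{HHS,Hor,PS,Tod}.

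Few exact values have been found. Those with $b\le13$ follow from the work of Mills \cite{Mil} and Todorov \cite{Tod}; see also \cite{GLR}. If there is a projective plane of order $q$, then
\[
\rho(q^2+q)=q \qquad\text{and}\qquad \rho(q^2+q+1)=q+\frac1{q+1};
\]
see \cite{Fur90,HHS,Tod}. As far as we know, every value previously determined with $b>13$ has $q^2+q-1\le b\le q^2+q+1$ for some prime power $q$. For one block more than a plane has, F\"uredi \cite{Fur90} made the following conjecture, which we restate in the language of coverings.

\begin{conjecture}\label{conj}
For every integer $q\ge2$,
\[
\rho(q^2+q+2)\le q+\frac{2}{2q+1}.
\]
\end{conjecture}

The conjecture says that the extra block increases the ratio by only about $1/(2q^2)$. The usual estimates for degrees and ranks leave an error of order $1/q$. Moreover, an optimal covering is not known in advance to have anything to do with a plane.

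In this paper Conjecture~\ref{conj} is proved, and the case of equality is settled. The main step is to round the weights of an optimal covering up to integers and to sum the resulting inequalities against an optimal solution of the dual linear program. This determines the number of points and all of their degrees. The same step leads to the value of $\rho(q^2+q+3)$ for all large prime powers $q$.

Weighted coverings, two constructions and the rounding inequality are given in Section~\ref{weightSec}. Coverings with $q^2+q+2$ blocks are treated in Section~\ref{oneSec}, and those with $q^2+q+3$ blocks in Section~\ref{twoSec}. Section~\ref{discSec} contains a table of values and some remaining questions.

\section{Bounds for weighted coverings}\label{weightSec}

\subsection{Constructions from projective planes}

A \emph{weighted covering} of \emph{capacity} $c>0$ consists of a finite set $P$ of points, nonnegative weights $u_p$ for $p\in P$, and a family of blocks such that every two points, distinct or not, lie in a common block and every block has weight at most $c$. For a function $g$ on $P$ and a set $X\subseteq P$, we write $g(X)=\sum_{p\in X}g_p$. The \emph{ratio} of the weighted covering is $u(P)/c$. A block $B$ is \emph{full} if $u(B)=c$.

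The largest ratio of a weighted covering with $b$ blocks is $\rho(b)$. Indeed, points lying in exactly the same blocks can be merged, so only finitely many incidence structures need to be considered. For each of them, the best weights for capacity $1$ solve a linear program and can be taken to be rational. After clearing denominators, a point of weight $u_p$ can be replaced by $u_p$ points of weight $1$. This also shows that the maximum defining $\rho(b)$ exists.

The following lower bounds are included for completeness, and we claim no originality for them. The first accounts for the value in Conjecture~\ref{conj}.

\begin{lemma}\label{constr}
If there is a projective plane of order $q$, then
\[
\rho(q^2+q+2)\ge q+\frac2{2q+1}
\qquad\text{and}\qquad
\rho(q^2+q+3)\ge q+\frac3{2q+2}.
\]
\end{lemma}

\begin{proof}
Fix a line $L$, and give weight $2q-1$ to each point not on $L$. When a point of $L$ is split below, all its parts remain on the other $q$ lines through it.

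For the first bound, give weight $2q$ to each point of $L$, and split one point $y\in L$ into points $y_1,y_2$ of weight $q$. Replace $L$ by the two blocks $(L\setminus\{y\})\cup\{y_i\}$. Every block has weight $q(2q+1)$, and the total weight is $q(2q^2+q+2)$.

For the second bound, split each point of $L$ into three points of weight $q$, one of each of three types. Replace $L$ by three blocks, each consisting of the new points of two types. Every block has weight $2q(q+1)$, and the total weight is $q(2q^2+2q+3)$.
\end{proof}

\subsection{A rounding inequality}

The next lemma is standard linear programming. Its first part was used in this setting by F\"uredi \cite{Fur81,Fur90}.

\begin{lemma}\label{lp}
For every $b\ge1$ and $c>0$ there is a weighted covering with $b$ blocks, capacity $c$, ratio $\rho(b)$ and positive weights that has the following properties.
\begin{enumerate}
\item The number of points is at most the number of full blocks.
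\item If $g:P\to\mathbb R$ satisfies $g(B)\ge\gamma$ for every full block $B$, then $g(P)\ge\gamma\rho(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the incidence structure of a weighted covering of ratio $\rho(b)$. Choose a vertex $u$ of the polytope
\[
\{u\ge0 : u(B)\le c\text{ for every block }B\}
\]
that maximizes $u(P)$. At a vertex there are at least as many tight constraints as variables. Hence the number of positive weights is at most the number of full blocks.

By duality and complementary slackness, there are numbers $t_B\ge0$ with sum $\rho(b)$ such that $t_B=0$ unless $B$ is full, and $\sum_{B\ni p}t_B=1$ whenever $u_p>0$. Delete the points of weight $0$. Then $g(P)=\sum_B t_B\,g(B)\ge\gamma\rho(b)$.
\end{proof}

The following notation is used until the end of Section~\ref{twoSec}. Let $q\ge2$ and $a\in\{1,2\}$, and put
\[
n=q+1,\qquad b=q^2+q+1+a.
\]
Take a weighted covering with $b$ blocks and capacity $n$ as in Lemma~\ref{lp}. Define $\eta$ by
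\begin{equation}\label{eta}
u(P)=q^2+q+1+\eta,\qquad\text{so that}\qquad \rho(b)=q+\frac{1+\eta}{q+1}.
\end{equation}
The two ratios in Lemma~\ref{constr} correspond to $\eta=1/(2q+1)$ and $\eta=1/2$.

The \emph{degree} $r_p$ of a point $p$ is the number of blocks containing it, and $p$ is \emph{normal} if $r_p=n$. Let $\lambda_{pp'}$ be the number of blocks containing both $p$ and $p'$. Finally, put
\[
x_p=\sum_{p'\ne p}(\lambda_{pp'}-1)u_{p'},\qquad
S=\sum_B\bigl(n-u(B)\bigr),\qquad
\omega=1-\frac{\eta}{q}.
\]
Every term in these two sums is nonnegative.

Parts 1 and 2 of the next lemma are the familiar counts of incidences. Part 3 is the rounding inequality; the rounding on each block is a cut in the sense of Chv\'atal \cite{Chv}.

\begin{lemma}\label{basic}
Assume that $\eta>0$.
\begin{enumerate}
\item Every point has degree at least $n$. A point of degree $n+1$ has weight less than $2$, and a point of degree $n+2$ has weight less than $3$. A normal point $p$ satisfies
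\begin{equation}\label{normal}
0\le x_p\le q(\omega-u_p),
\end{equation}
and in particular $u_p\le\omega<1$.
\item We have
\begin{equation}\label{budget}
\sum_{p\in P}(r_p-n)u_p+S=n(a-\eta).
\end{equation}
\item We have
\begin{equation}\label{round}
\sum_{p\in P}\lfloor u_p\rfloor\ge q+1-a+(b-|P|).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Adding the weights of the blocks through $p$ gives
\[
u(P)+(r_p-1)u_p+x_p=\sum_{B\ni p}u(B)\le r_pn.
\]
Since $u(P)>qn$, we get $r_p\ge n$. For $r_p=n+j$ the inequality reads
\[
(q+j)u_p+x_p\le q-\eta+j(q+1),
\]
and the cases $j=0,1,2$ give part 1.

Part 2 follows from $\sum_p r_pu_p=\sum_Bu(B)=bn-S$ and $b-u(P)=a-\eta$.

For part 3, let $g_p=\lfloor u_p\rfloor+1$, so that $g_p>u_p$. If $B$ is full, then $g(B)$ is an integer greater than $n$, and so $g(B)\ge q+2$. By Lemma~\ref{lp} and \eqref{eta},
\[
|P|+\sum_p\lfloor u_p\rfloor=g(P)\ge(q+2)\left(q+\frac{1+\eta}{q+1}\right)>q^2+2q+1.
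\]
The left side is an integer, so it is at least $q^2+2q+2=b+q+1-a$.
\end{proof}

\section{Coverings with $q^2+q+2$ blocks}\label{oneSec}

When $a=1$, the relations \eqref{budget} and \eqref{round} are so close to contradicting each other that they fix the structure of the covering.

\begin{theorem}\label{main}
For every integer $q\ge2$,
\[
\rho(q^2+q+2)\le q+\frac2{2q+1}.
\]
Equality holds if and only if there is a projective plane of order $q$.
\end{theorem}

\begin{proof}
Let $a=1$ and assume that $\eta\ge1/(2q+1)$. We show that $\eta=1/(2q+1)$ and that a plane of order $q$ exists. Together with Lemma~\ref{constr}, this proves the theorem. Put
\[
\theta=1-n\eta\le\frac{q}{2q+1}<\frac12,
\]
so that the right side of \eqref{budget} is $q+\theta$.

\medskip\noindent\emph{The degrees.}
Call a point \emph{heavy} if its weight is at least $1$, and let $H$ be the set of heavy points. A heavy point is not normal. Thus \eqref{round} and \eqref{budget} give
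\[
q+(b-|P|)\le\sum_{p\in H}\lfloor u_p\rfloor\le\sum_{p\in H}(r_p-n)\lfloor u_p\rfloor\le q+\theta<q+1.
\]
The first three expressions are integers and $|P|\le b$, so all three equal $q$. In particular $\theta\ge0$ and $|P|=b$. By Lemma~\ref{lp} every block is full, so $S=0$. Further, every heavy point has degree $n+1$, and hence weight less than $2$. It follows that $|H|=q$.

Let $X=P\setminus H$, so that $|X|=q^2+2$. Let $\ell$ be the total weight of the points of $X$ that are not normal. By \eqref{budget},
\begin{equation}\label{ell}
u(H)+\ell\le q+\theta,
\end{equation}
and so $\ell\le\theta$. Since $\theta\ge0$, we have $\eta\le1/n$, and therefore $\omega>1/2>\ell$. Thus every point of $X$ has weight at most $\omega$, and all terms of
\[
D=\sum_{p\in X}(\omega-u_p)
\]
are nonnegative. From the definitions,
\begin{equation}\label{Dformula}
D=(q^2+2)\omega-u(P)+u(H)=u(H)-q+\theta-\frac{2\eta}{q}.
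\end{equation}
If some point of $X$ is not normal, then its term in $D$ is at least $\omega-\ell$. In that case \eqref{ell} and \eqref{Dformula} give
\[
\omega-\ell\le2\theta-\ell-\frac{2\eta}{q},
\]
that is, $1+\eta/q\le2\theta$. This contradicts $\theta<1/2$. Hence every point of $X$ is normal. Now \eqref{budget} and \eqref{Dformula} give
\begin{equation}\label{exact}
u(H)=q+\theta,\qquad D=2\theta-\frac{2\eta}{q}.
\end{equation}

\medskip\noindent\emph{The bound.}
Since all degrees are known,
\begin{equation}\label{inc}
\sum_B|B|=nb+q.
\end{equation}
Therefore some block has at least $q+2$ points. Call such a block \emph{large}. Heavy points have weight greater than $\omega$, so every large block $B$ satisfies
\begin{equation}\label{large}
q+1=u(B)\ge|B|\omega-D\ge(q+2)\omega-D=q+(2q+1)\eta\ge q+1,
\end{equation}
where the last equality uses \eqref{exact} and $\theta=1-(q+1)\eta$. Thus $\eta=1/(2q+1)$.

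\medskip\noindent\emph{The plane.}
Equality holds throughout \eqref{large}. Hence every large block has exactly $q+2$ points, contains no heavy point, and contains the whole set
\[
Y=\{p\in X:u_p<\omega\}.
\]
By \eqref{exact} we have $\sum_{p\in H}(u_p-1)=\theta$. So every block $B$ satisfies $n=u(B)\le|B|+\theta$, and has at least $n$ points. By \eqref{inc} there are exactly $q$ large blocks, and all other blocks have $q+1$ points.

Let $p\in X\setminus Y$. Then $x_p=0$ by \eqref{normal}, so $p$ shares exactly one block with each other point. Consequently
\[
\sum_{B\ni p}(|B|-1)=|P|-1=nq+1,
\]
which shows that $p$ lies in exactly one large block. Counting $X\setminus Y$ in two ways gives $q(q+2-|Y|)=q^2+2-|Y|$. As $q\ge2$, it follows that $|Y|=2$.

Write $Y=\{y_1,y_2\}$. The normal point $y_i$ lies in the $q$ large blocks and in one further block $Z_i$. The large blocks contain no heavy point, so $Z_i$ contains $H$. Since $|Z_i|=q+1$, we have $Z_i=H\cup\{y_i\}$.

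Delete the point $y_2$ and the block $Z_2$. There remain $q^2+q+1$ points and $q^2+q+1$ blocks of size $q+1$, and every pair of points is still covered. Because
\[
(q^2+q+1)\binom{q+1}{2}=\binom{q^2+q+1}{2},
\]
every pair is covered exactly once. This is a projective plane of order $q$.
\end{proof}

Combining the theorem with the second construction in Lemma~\ref{constr} gives exact covering numbers.

\begin{corollary}\label{numbers}
Let $q\ge2$. If $v/k>q+2/(2q+1)$, then $C(v,k)\ge q^2+q+3$. If, in addition, $q$ is a prime power, $2q(q+1)$ divides $k$, and $v/k\le q+3/(2q+2)$, then $C(v,k)=q^2+q+3$.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{main}. For the upper bound, multiply the weights in the second construction of Lemma~\ref{constr} by $k/(2q(q+1))$. Replace each point by as many points as its weight, and delete points until $v$ remain.
\end{proof}

For example, $C(v,24)=15$ for $79\le v\le81$.

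\section{Coverings with $q^2+q+3$ blocks}\label{twoSec}

\subsection{Constraints on the points and blocks}

When $a=2$, the rounding inequality determines the degrees apart from a bounded number of exceptions. Throughout this subsection we assume that $a=2$, that $\eta>1/2$, and that $q$ is sufficiently large. All implied constants are absolute.

Let $N$ be the set of normal points, and let $A=P\setminus N$. Divide $A$ into the sets
\[
H=\{p:r_p=n+1,\ u_p\ge1\}\qquad\text{and}\qquad E=A\setminus H,
\]
and put $D=\sum_{p\in N}(\omega-u_p)$. By \eqref{budget},
\begin{equation}\label{uA}
\eta\le2\qquad\text{and}\qquad u(A)\le\sum_{p\in A}(r_p-n)u_p<\frac{3n}2.
\end{equation}
In particular $\omega\ge1-2/q$.

\begin{lemma}\label{points}
The numbers $|E|$, $u(E)$, $D$ and $S$ are $O(1)$. Further, $\eta=1/2+O(1/q)$ and $|H|=q+O(1)$.
\end{lemma}

\begin{proof}
Since $|P|\le b$ and $b/q>q+1$,
\begin{equation}\label{surplus}
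\sum_{p\in A}(u_p-\omega)=u(P)-|P|\omega+D\ge u(P)-b\omega+D\ge(q+2)\eta-2+D.
\end{equation}
By \eqref{round} we also have $\sum_{p\in A}\lfloor u_p\rfloor\ge q-1$. Subtract both inequalities from \eqref{budget}. With
\[
e_p=(r_p-n-1)u_p-\lfloor u_p\rfloor+\omega,
\]
the result is
\begin{equation}\label{small}
\sum_{p\in A}e_p+D+S+(2q+3)\left(\eta-\frac12\right)\le\frac72.
\end{equation}

For $p\in H$ we have $\lfloor u_p\rfloor=1$, so $e_p=-\eta/q$. By \eqref{uA}, these terms add up to at least $-3n/q\ge-4$. If $p\in E$ has degree $n+1$, then $u_p<1$ and $e_p=\omega$. If $p\in E$ has degree at least $n+2$, then $e_p\ge\omega+(r_p-n-2)u_p$.

Thus \eqref{small} shows that $|E|$, $e(E)$, $D$ and $S$ are $O(1)$, and that $\eta=1/2+O(1/q)$. A point $p\in E$ has $u_p<3$ if its degree is at most $n+2$, and $u_p\le e_p$ otherwise. Hence $u(E)=O(1)$.

Finally, \eqref{round} gives $|H|\ge q-1-u(E)$. In the other direction, \eqref{uA} and \eqref{surplus} give $|A|\omega\le3n/2-q/2+1$, so $|H|\le q+O(1)$.
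\end{proof}

Call a block \emph{clean} if it contains exactly $q$ normal points and exactly one point of $H$, and no other block contains two of these $q+1$ points. A clean block may also contain points of $E$.

\begin{lemma}\label{clean}
All but $O(q)$ blocks are clean.
\end{lemma}

\begin{proof}
For a block $B$, define the nonnegative number
\[
\delta(B)=\bigl(n-u(B)\bigr)+u(B\cap E)+\sum_{p\in B\cap N}(\omega-u_p).
\]
By \eqref{uA} and Lemma~\ref{points},
\[
\sum_B\delta(B)=S+\sum_{p\in E}r_pu_p+nD\le S+n\,u(E)+\frac{3n}{2}+nD=O(q).
\]
So all but $O(q)$ blocks have $\delta(B)<1/4$. Call these blocks \emph{tame}.

Let $B$ be a tame block with $i$ normal points and at most one point of $H$. Then
\[
|n-i\omega-u(B\cap H)|\le\delta(B)<\frac14.
\]
Since $u(B\cap H)<2$, we have $i=q+O(1)$, and hence $i\omega=i-1/2+O(1/q)$. It follows that $u(B\cap H)$ is within $1/3$ of $n-i+1/2$. This excludes $u(B\cap H)=0$. Therefore $1\le u(B\cap H)<2$, which forces $i=q$.

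We have shown that every tame block meets $H$, and that a tame block with just one point of $H$ has exactly $q$ normal points. There are $q^2+O(q)$ tame blocks, while the points of $H$ have $(q+2)|H|=q^2+O(q)$ incidences in all. Hence only $O(q)$ tame blocks contain more than one point of $H$.

It remains to consider repeated pairs. Call an ordered pair $(p,p')$ of distinct points \emph{bad} if $p\in N$, $u_{p'}\ge1/2$ and $\lambda_{pp'}\ge2$. A bad pair satisfies $\lambda_{pp'}\le4(\lambda_{pp'}-1)u_{p'}$. By \eqref{normal}, the number of blocks containing a bad pair is therefore at most
\[
4\sum_{p\in N}x_p\le4qD=O(q).
\]
Every normal point of a tame block has weight greater than $\omega-1/4\ge1/2$. So a tame block with exactly one point of $H$ and no bad pair is clean.
\end{proof}

\subsection{The upper bound}

In the second construction of Lemma~\ref{constr}, the three blocks that replace $L$ contain no normal point. Clean blocks allow us to find three such blocks in general.

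\begin{theorem}\label{second}
There is a constant $q_0$ such that, for every integer $q\ge q_0$,
\[
\rho(q^2+q+3)\le q+\frac3{2q+2}.
\]
Equality holds if there is a projective plane of order $q$.
\end{theorem}

\begin{proof}
By Lemma~\ref{constr}, only the upper bound needs proof. Suppose that it fails. Then $\eta>1/2$, and Lemmas~\ref{points} and~\ref{clean} apply.

Call a point of $H$ \emph{good} if it lies in a clean block. There are $q^2+O(q)$ clean blocks and each point of $H$ has degree $q+2$, so at least $q-O(1)$ points are good. By Lemma~\ref{points}, the points of $A$ that are not good have total weight $O(1)$.

Call a block \emph{special} if it contains no normal point. We claim that every good point $h$ is missed by some special block. Take a clean block $B$ containing $h$, and let $B_0=(B\cap N)\cup\{h\}$. The number of blocks meeting $B_0$ is
\[
1+q\cdot q+(q+1)=b-1,
\]
so some block $Z$ is disjoint from $B_0$. Suppose that $z\in Z$ is normal. Then $z\notin B$, so each block through $z$ contains at most one point of $B_0$. Hence $q+1$ blocks through $z$ meet $B_0$. Together with $Z$, this gives $r_z\ge q+2$, a contradiction. Thus $Z$ is special, and the claim is proved.

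A special block is a subset of $A$ of weight at least $n-S$. By \eqref{uA}, the intersection of two special blocks, distinct or not, has weight at least $n/2-2S$. It therefore contains a good point. By the claim we can choose a special block $Z_1$, then a special block $Z_2$ missing a good point of $Z_1$, and then a special block $Z_3$ missing a good point of $Z_1\cap Z_2$. These three blocks are distinct.

Every point $p$ lies in at most $2(r_p-n)$ of the blocks $Z_1,Z_2,Z_3$. This is clear if $r_p=n$ or $r_p\ge n+2$. If $r_p=n+1=q+2$, choose a clean block that does not contain $p$. Its $q$ normal points are joined to $p$ by $q$ different blocks, none of which is special. So $p$ lies in at most two special blocks.

Using \eqref{budget}, we conclude that
\[
3n-S\le\sum_{i=1}^3u(Z_i)\le2\sum_{p\in P}(r_p-n)u_p=2n(2-\eta)-2S.
\]
This gives $\eta\le1/2$, a contradiction.
\end{proof}

\section{Discussion of results}\label{discSec}

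Theorem~\ref{main} determines $\rho(q^2+q+2)$ for every prime power $q$. The first values are listed in Table~\ref{tab}. The entry for $q=2$ is due to Mills \cite{Mil}. In the notation of \cite{HHS}, the theorem says that
\[
L(q^2+q+2)=\frac{2q+1}{2q^2+q+2}
\]
if and only if a projective plane of order $q$ exists.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|ccccccc}\hline
$q$ & 2 & 3 & 4 & 5 & 7 & 8 & 9\\
$b$ & 8 & 14 & 22 & 32 & 58 & 74 & 92\\
$\rho(b)$ & $12/5$ & $23/7$ & $38/9$ & $57/11$ & $107/15$ & $138/17$ & $173/19$\\\hline
\end{tabular}
\end{center}
\caption{Values of $\rho(b)$ for $b=q^2+q+2$ and prime powers $q\le9$}\label{tab}
\end{table}

Theorem~\ref{second} is proved only for large $q$, and we have not computed $q_0$. Its formula agrees with the known value $\rho(9)=5/2$ at $q=2$. For $q=3$ it would give $\rho(15)=27/8$, which our argument does not establish.

The second construction in Lemma~\ref{constr} can be applied to several lines at once. Choose $j\le2q$ lines of a plane of order $q$, and give a point on exactly $m$ of them the weight $1+((q+1)m-j)/(2q)$. The chosen lines then have weight $3(q+1)/2$, and the others have weight $q+1$. Splitting every point into three equal parts and replacing each chosen line by three blocks yields
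\[
\rho(q^2+q+1+2j)\ge q+\frac{j+2}{2q+2}.
\]
This is sharp for $j=0$ and, when $q$ is large, for $j=1$. It would be interesting to know whether it is sharp for every fixed $j$ and all sufficiently large prime powers $q$.

\begin{thebibliography}{99}

\bibitem{Chv} V. Chv\'atal, Edmonds polytopes and a hierarchy of combinatorial problems, Discrete Math. {\bf 4} (1973), 305--337.

\bibitem{Fur81} Z. F\"uredi, Maximum degree and fractional matchings in uniform hypergraphs, Combinatorica {\bf 1} (1981), 155--162.

\bibitem{Fur88} Z. F\"uredi, Matchings and covers in hypergraphs, Graphs Combin. {\bf 4} (1988), 115--206.

\bibitem{Fur90} Z. F\"uredi, Covering pairs by $q^2+q+1$ sets, J. Combin. Theory Ser. A {\bf 54} (1990), 248--271.

\bibitem{GS} D. M. Gordon and D. R. Stinson, Coverings, in: C. J. Colbourn and J. H. Dinitz (Eds.), Handbook of Combinatorial Designs, 2nd ed., Chapman and Hall/CRC, Boca Raton, 2007.

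\bibitem{GLR} M. Greig, P. C. Li, and G. H. J. van Rees, Covering designs on 13 blocks revisited, Util. Math. {\bf 70} (2006), 221--261.

\bibitem{HHS} J. Hall, D. Horsley, and D. R. Stinson, Bounds on data limits for all-to-all comparison from combinatorial designs, arXiv:2309.00213 (2023).

\bibitem{Hor} D. Horsley, Generalising Fisher's inequality to coverings and packings, Combinatorica {\bf 37} (2017), 673--696.

\bibitem{Mil} W. H. Mills, Covering designs I: coverings by a small number of blocks, Ars Combin. {\bf 8} (1979), 199--315.

\bibitem{MM} W. H. Mills and R. C. Mullin, Coverings and packings, in: J. H. Dinitz and D. R. Stinson (Eds.), Contemporary Design Theory: A Collection of Surveys, Wiley, New York, 1992, pp.~371--399.

\bibitem{PS} J. Pach and L. Sur\'anyi, Graphs of diameter 2 and linear programming, in: Algebraic Methods in Graph Theory (Szeged, 1978), Colloq. Math. Soc. J\'anos Bolyai 25, North-Holland, Amsterdam, 1981, pp.~599--629.

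\bibitem{Tod} D. T. Todorov, Lower bounds for coverings of pairs by large blocks, Combinatorica {\bf 9} (1989), 217--225.

\end{thebibliography}
\end{document}
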